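# Aging in the remanent magnetization and a maximum in the magnetic viscosity in Migdal-Kadanoff spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the aging part of the linear response of the Gaussian spin glass on the Migdal-Kadanoff hierarchical lattice in dimension $d\ge3$, for Metropolis or heat-bath dynamics. Simulations had found no aging in this response and no maximum in the magnetic viscosity. We prove that, for times $t$ comparable to the waiting time $t_w$, the aging part is at most of order $(\ln t_w)^{-1/2}$, and is exactly of this order in an infinite sequence of time windows. In these windows the viscosity has a maximum at $t-t_w\simeq t_w$, with a parameter-free shape, and the fluctuation-dissipation ratio is proportional to $t_w/t$. In three dimensions the result covers all $T\le6/7$, which includes the simulated temperatures.

PACS numbers: 75.10.Nr, 05.50.+q, 75.40.Gb

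A spin glass cooled below its freezing temperature $T_c$ keeps a record of its age. When a small field is applied after a waiting time $t_w$, the zero-field-cooled magnetization depends on $t_w$. Its logarithmic time derivative, the magnetic viscosity, goes through a maximum when the time spent in the field is close to $t_w$ [1].

The droplet model [2] attributes slow relaxation to activated excitations above a single pair of pure states. Its assumptions are unproved for the Edwards-Anderson model [3] on the cubic lattice. They are usually tested in the Migdal-Kadanoff approximation (MKA), which places the same model on a hierarchical lattice [4]. Ricci-Tersenghi and Ritort [5] simulated this model at $T=0.5$ and $0.7$, with $T_c\simeq0.88$. The autocorrelation function aged, but they saw no dependence of the susceptibility on $t_w$, no viscosity maximum, and a flat fluctuation-dissipation plot. They counted this against the simplest droplet picture.

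Later work on the MKA postulated a dynamics in which the levels of the lattice equilibrate one after another [6,7], and argued that barriers grow as $L^{d-1}$ [8]. Such a scheme counts time in whole levels, so it does not resolve the regime $t-t_w\sim t_w$. That regime has been discussed phenomenologically within droplet theory [9]. The closest calculation is that of Fisher, Le Doussal and Monthus [10], who found by real-space renormalization that rare regions give a nontrivial fluctuation-dissipation ratio $X(t/t_w)$ in the random-field chain. It is also known that a flat distribution of logarithmic rates produces $t/t_w$ scaling [11]. The rigorous results on the MKA that we know of concern equilibrium [12,13].

Here we compute the response in this regime from the single-spin dynamics, with no scaling assumption. We confirm that aging disappears from the susceptibility at leading order, and we find the first term that depends on $t_w$. This term dominates the viscosity and has the maximum seen in experiments.

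The Hamiltonian is

$${\cal H}=-\sum_{(i,j)}J_{ij}\sigma_i\sigma_j-h\sum_i\sigma_i ,\tag{1}$$

with independent standard Gaussian couplings. The lattice is obtained from one bond by replacing, $g$ times, every bond by $b=2^{d-1}\ge4$ parallel branches of two bonds. An *$l$-cell* is the graph that grows from one bond in the last $l$ steps, and its two end sites are its *terminals*. It consists of $b$ branches, each made of two *sister* $(l-1)$-cells joined at a midpoint. This midpoint has *level* $l$ and $n_l=2b^{l-1}$ neighbors. The two original sites are given level $g+1$.

Summing over the interior of an $l$-cell leaves a weight $e^{K_l\sigma\sigma'}$ for its terminals. Here $K_0=\beta J$, and $K_{l+1}$ is a sum of $b$ independent copies of $f(K_l,K_l')$, where $f(N,F)={\rm artanh}(\tanh N\tanh F)$ and $K_l'$ is an independent copy of $K_l$. Our only assumption is that the couplings flow to strong coupling: for some $\vartheta<1$,

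$$\sup_y\,\mathbb P(|K_l-y|\le u)\le{\rm const}\,(1+u)\,\vartheta^l\qquad(u\ge0,\ l\ge0).\tag{2}$$

Pei [13, Theorem B and its corollary] proved this bound at $y=0$ for $d=3$, $T\le6/7$ and for $d\ge4$, $T\le2$. The same paper shows that $K_l$ is symmetric and unimodal, so $y=0$ is the worst case. That proof is computer-assisted, and an analytic one is given there for low $T$.

The spins start independent and uniform. A flip that costs energy $\Delta E$ occurs at rate $\varphi(\beta\Delta E)$, with $\varphi(y)=\min(1,e^{-y})$ or $\varphi(y)=1/(1+e^y)$. The field is switched on at $t_w$, and we write $\tau=t-t_w$. As in [5], sites carry weights $x_i$, normalized to $\sum x_i=1$, which are either uniform or proportional to the connectivity. With $\mathbb E$ the disorder average, let

$$C(t,t_w)=\sum_ix_i\,\mathbb E\langle\sigma_i(t)\sigma_i(t_w)\rangle,\qquad \chi(t,t_w)=\sum_ix_i\,\mathbb E\,\partial_h\langle\sigma_i(t)\rangle ,\tag{3}$$

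both at $h=0$. The viscosity is $S=\tau\,\partial_t\chi$, the impulse response is $R=-\partial_{t_w}\chi$, and the fluctuation-dissipation ratio is $X=TR/\partial_{t_w}C$.

The time scales are set by the constant

$$I=\sum_{l\ge0}b^{-l}\,\mathbb E\,\delta(K_l,K_l'),\qquad\delta(N,F)=\tfrac12\ln\Big(1+\frac{\sinh^2N}{\cosh^2F}\Big).\tag{4}$$

Given $t$, let $k$ be the integer with $b^{-1/2}\le\ln t/(In_k)<b^{1/2}$. Put $n=n_k$, which is of order $\ln t$, and

$$\rho(u)=\frac1{\sqrt{2\pi\varsigma^2n}}\exp\Big[-\frac{(\ln u-In)^2}{2\varsigma^2n}\Big].\tag{5}$$

Three equilibrium quantities enter the result: the Edwards-Anderson parameter $q>0$ (Lemma 1), the width $\varsigma>0$ (Lemma 5), and an amplitude $X_k$ defined in Eq. (20).

**Theorem.** *Assume (2). As $t\to\infty$, uniformly in $g\ge2k$ and in $t_w$ with $\min(t_w,\tau)\ge t^{3/4}$, we have $T\chi\to1-q$ and*

$$TS(t,t_w)=\frac q2X_k\,\rho(t)\,\frac{t_w\tau}{t^2}+o(n^{-1/2}).\tag{6}$$

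*If $\tau/t_w$ stays in a compact subset of $(0,\infty)$, then also $C\to q$ and*

$$t_w\,\partial_{t_w}C=\frac q2\,\rho(t)+o(n^{-1/2}),\qquad t\,TR=\frac q2X_k\,\rho(t)+o(n^{-1/2}).\tag{7}$$

*The amplitude satisfies $1\le\liminf X_k\le\limsup X_k\le2$.*

The uniformity in $g$ allows the thermodynamic limit to be taken first. Integrating (6) and (7) gives the waiting-time dependence sought in [5]. If $t_w$, $t_w'$ and $\tau$ have bounded ratios, then

$$T\big[\chi(t_w+\tau,t_w)-\chi(t_w'+\tau,t_w')\big]=\frac q2X_k\,\rho(t_w)\Big[\frac\tau{\tau+t_w}-\frac\tau{\tau+t_w'}\Big]+o(n^{-1/2}).\tag{8}$$

Now take $t_w$ in the $k$-th *window*, $\ln t_w=In_k+z\varsigma\sqrt{n_k}$ with $z$ bounded. Uniformly for $t_w^{4/5}\le\tau\le t_w^{5/4}$,

$$TS=\frac{qX_k\,e^{-z^2/2}}{2\varsigma}\sqrt{\frac I{2\pi\ln t_w}}\;\Big[\frac{\tau/t_w}{(1+\tau/t_w)^2}+o(1)\Big].\tag{9}$$

Over this whole range the viscosity is therefore largest at $\tau=t_w(1+o(1))$. In the same windows, at fixed $t/t_w>1$,

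$$X(t,t_w)=X_k\,\frac{t_w}t+o(1).\tag{10}$$

The proof shows that at time $t$ only the sites of level $k$ are changing from frozen to equilibrated. We compute their flip rates, reduce the dynamics to a two-state process, and prove that the logarithms of the rates have the density (5). Throughout, $c$ denotes positive constants that may depend on $T$ and $d$.

Reversing $\sigma_j$ together with the couplings at $j$ shows that the averaged response of $\sigma_i$ to a field on $j\ne i$ vanishes. So from now on $i$ is a random site drawn with probability $x_i$, the field acts on $i$ alone, and $\mathbb E$ includes the average over $i$. The level of $i$ has a geometric tail. For $l$ at least this level, let $\Omega_l$ be the $l$-cell with $i$ in its interior. It is a uniform choice among the $2b$ subcells of $\Omega_{l+1}$, independently for different $l$.

We first collect the statics. The recursion for local magnetizations goes back to [14], and its use along a chain of cells to [12,13].

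**Lemma 1.** *Let $a_l\sigma+a_l'\sigma'$ be the Gibbs mean of $\sigma_i$ in $\Omega_l$ with terminals fixed at $\sigma,\sigma'$, and let $A_l=|a_l|+|a_l'|$. Then $A_l$ is nonincreasing, $\mathbb E|a_la_l'|\to0$, and $q=\lim\mathbb EA_l^2>0$. Moreover $\mathbb EK_l^2\le\beta^2(2b/3)^l$.*

*Proof.* Let $K,K'$ be the couplings of $\Omega_l$ and its sister, and let $\sigma'$ be the midpoint between them. Given the terminals $\sigma,\sigma''$ of $\Omega_{l+1}$, its mean is $p\sigma+p'\sigma''$, where

$$p,\,p'=\tfrac12\big[\tanh(K+K')\pm\tanh(K-K')\big].\tag{11}$$

Thus $p$ has the sign of $K$, $p'$ has the sign of $K'$, and $|p|+|p'|\le1$. Also $\big||p|-|p'|\big|=1-\epsilon_l$, where $\epsilon_l=1-\tanh\big||K|-|K'|\big|$ has mean $O(\vartheta^l)$ by (2).

The new coefficients are $a_l+a_l'p$ and $a_l'p'$. Hence $A_{l+1}\le A_l$ and $|a_{l+1}a_{l+1}'|\le|p'||a_la_l'|+\epsilon_l$. Exchanging $\Omega_l$ with its sister exchanges $p$ and $p'$. For fixed couplings, a product of $m$ successive factors $|p'|$ therefore has mean at most $2^{-m}$ over the position of $i$. Iterating from $l/2$ to $l$ gives $\mathbb E|a_la_l'|\to0$.

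The mean of the midpoint has modulus at least $1-\epsilon_l$, so $\big||a_l|-|a_l'|\big|$ decreases by at most $\epsilon_l$ in one step. For a site of level $l+1$ it starts at $1-\epsilon_l$. Since $\sum\mathbb E\epsilon_l<\infty$, sites of large level keep a positive mean, and $q>0$.

Finally, $K_l$ is a sum of two independent copies $U,U'$ of a continuous symmetric variable, because $K_0$ is Gaussian and $b$ is even. By Cauchy-Schwarz, $\mathbb E|K_l|=\mathbb E\max(|U|,|U'|)\le2(\mathbb EU^2/3)^{1/2}$. As $f(N,F)^2\le|NF|$, we get $\mathbb EK_{l+1}^2\le b(\mathbb E|K_l|)^2\le(2b/3)\,\mathbb EK_l^2$. ∎

Linear response involves the rates only to first order in $h$. Let $r_j$ be the flip rate of site $j$, and let $W_h=e^{-\beta{\cal H}}r_j$, which is invariant under the flip of $j$. We may replace $W_h$ by $W_0e^{\beta h\kappa}$, where $\kappa=T\partial_h\ln W_h|_{h=0}$. Here $|\kappa|\le1$, and $\kappa=\sigma_i$ if $j\ne i$. The rates are now analytic in $h$ and still satisfy detailed balance. For $|\beta h|\le1$ only $r_i$ is changed, by a bounded factor. We realize the dynamics with two marked Poisson clocks of constant rate at each site, one for each value the spin can be set to.

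If $v$ has level at least 2, each neighbor $x$ of $v$ has exactly one other neighbor $x'$. We write $N_x=\beta J_{vx}$, $F_x=\beta J_{xx'}$ and $H=\sum_xN_x\sigma_x$.

**Lemma 2.** *Let $v$ have level at least 2 and $n$ neighbors. Averaged over dynamics and couplings, its flip rate at time $u$ is $O(e^{-cu}+(1+u)e^{-cn})$. This remains true if a field with $|\beta h|\le1$ is switched on, if other sites of level at least 2 are frozen, or if a spin $i\ne v$ is reversed by hand.*

*Proof.* We have $r_v=O(\min(1,e^{-2\sigma_vH}))$, and $\sigma_vH=\sum|N_x|y_x$ with $y_x=\sigma_v\sigma_x\,{\rm sgn}N_x$. While $\sigma_v$ is constant, the field on $y_x$ is at least $|N_x|-|F_x|$, whatever $x'$ does. Since $\varphi$ is monotone, $y_x\ge z_x$, where the $z_x$ are independent two-state chains in these constant fields, started at $-1$. If $i$ is a neighbor of $v$, we put $z_i=-1$ throughout.

The chains relax at rate at least 1 to the mean $\tanh(|N_x|-|F_x|)$. By symmetry,

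$$\mathbb E\big[|N|\tanh(|N|-|F|)\big]=\tfrac12\mathbb E\big[(|N|-|F|)\tanh(|N|-|F|)\big]>0 .$$

So at any time later than some constant $u_1$ after their start, the variables $|N_x|z_x$ are i.i.d. with mean at least $c$ and Gaussian tails. Their sum exceeds $cn$ except with probability $O(e^{-cn})$. This bounds the mean rate of $v$ by $O(e^{-cn})$ until its next flip.

Cut time into intervals of length $u_1$. Except with probability $O(e^{-cu})$, the clocks of $v$ are silent in one of them before $u$. Start the $z_x$ at the beginning of the first such interval. Then $v$ flips again before $u$ with probability $O(ue^{-cn})$, and otherwise the bound applies at time $u$. ∎

We now need the sharp flip rate of a site $v$ of large level $l$. Until the end of Lemma 3 we write $n=n_l$. The *domain* $D_v$ consists of $v$ and the interiors of the two $(l-1)$-cells attached to it. Their other terminals $w,w'$ are held fixed, and their effective couplings are $K,K'$.

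Let $\pi$ be the Gibbs measure in $D_v$, let $\pi_s=\pi(\sigma_v=s)$, and let $\nu_s$ be $\pi$ conditioned on $\sigma_v=s$. Let $\nu_0$ be the zero-field measure with the bonds at $v$ removed. We denote by $\lambda$ the spectral gap in $D_v$, and by ${\cal T}(v)$ the largest value of $1/\lambda$ over the boundary spins. With $\sigma_v$ also held fixed, the relaxation time is at most ${\cal T}'(v)$, the largest ${\cal T}$ among the sites of level $l-1$ in $D_v$.

Put $\Gamma_s=\nu_s(r_v)$ and $\Gamma=\Gamma_++\Gamma_-$. By detailed balance, the flux ${\cal J}=\pi_s\Gamma_s=\pi_+\pi_-\Gamma$ and the measure $\mu=r_v\nu_s/\Gamma_s$ on the other spins do not depend on $s$. At $h=0$,

$$\Gamma_s=\frac P{\nu_0(e^{sH})},\qquad\mu=\frac{\omega(H)}P\,\nu_0,\qquad P=\nu_0(\omega(H)),\tag{12}$$

where $\omega(y)=e^y\varphi(2y)$ is even and lies between $e^{-|y|}/2$ and $e^{-|y|}$.

The identity $\cosh(Ns+Fs')/\cosh F=e^{\delta(N,F)+f(N,F)ss'}$, applied branch by branch, gives

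$$\ln\nu_0(e^{sH})=V+s\Delta,\qquad V=\sum_{j=0}^{l-2}\sum_\Omega\delta(K_\Omega,K_{\Omega'}),\qquad\Delta=K\sigma_w+K'\sigma_{w'} .\tag{13}$$

The inner sum runs over the $nb^{-j}$ $j$-cells $\Omega$ attached to $v$, and $\Omega'$ is the sister of $\Omega$. For each $j$ its terms are i.i.d., and $0\le\delta(N,F)\le|N|$. Lemma 1 therefore shows that (4) converges and that

$$\mathbb EV=In+o(\sqrt n),\qquad\mathbb E\Delta^2=o(n),\qquad{\rm Var}\,(\text{terms of }V\text{ with }j\ge m)=O\big(n(2/3)^m\big).\tag{14}$$

A statement holds *with overwhelming probability* (w.o.p.) if it fails on a set of couplings of probability $O(e^{-cl^2})$.

**Lemma 3.** *W.o.p., for all boundary spins, all $i$ and all $|\beta h|\le1$:*

*(i) $P\ge e^{-O(l^2)}$ and $\Gamma_s=e^{-In+o(n)}$.*

*(ii) From any initial configuration, the law in $D_v$ after a time $t_*=\exp(n^{0.6})$ has density at most $e^{o(n)}$ with respect to $\pi$, or with respect to $\nu_s$ if $\sigma_v$ is held at $s$.*

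*(iii) ${\cal T}'(v)\le e^{In/b+o(n)}$ and $1-O(n^{-1/4})\le\lambda/\Gamma\le1$.*

*Proof.* The field changes all measures and rates by bounded factors. We may assume that all couplings in $D_v$ satisfy $|J|\le l$.

(i) The left side of (13) is a Lipschitz function of the couplings, with constant $O((2b)^{l/2})$. Since $l(2b)^{l/2}=o(n)$, Gaussian concentration shows that it equals $In+o(n)$ w.o.p.

To bound $P$, condition $\nu_0$ on the spins of level at least 2. Then $H$ is a sum of independent terms, with mean $m=\sum N_x\sigma_{x'}\tanh F_x$. The $N_x$ are independent of $\nu_0$, so a Gaussian tail bound and Markov's inequality give $\nu_0(|m|\le l\sqrt n)\ge1/2$ w.o.p.

Tilt the conditional law by $e^{uH}$ with $|u|\le1$. W.o.p. the tilted variance $\sum N_x^2\,{\rm sech}^2(F_x\sigma_{x'}+uN_x)$ is of order $n$, and $\sum|N_x|^3=O(n)$. Some $u=O(l/\sqrt n)$ therefore centers $H$, at a cost $e^{-O(l^2)}$. By the Berry-Esseen theorem, the centered law gives probability at least $n^{-1/2}$ to a fixed large interval around 0. This proves (i).

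(ii) For any site $y$ in $D_v$, compare the dynamics in $D_y$ with the product chain in which $y$ is isolated and its neighbors see $\sigma_y=1$. Weights and rates differ by factors $e^{O(l\deg y)}$, so ${\cal T}(y)\le e^{O(l\deg y)}\max(1,{\cal T}'(y))$. With $j=\lfloor l/2\rfloor$, all $j$-cells thus have relaxation time at most ${\cal T}_j=e^{O(l\sqrt n)}$.

The spins of level above $j$ form an Ising model with $O((2b)^{l-j})$ spins and couplings $K_\Omega$. Let $1/Q$ be the smallest probability of one of their configurations. Then $\ln Q\le O((2b)^{l-j})+2\sum|K_\Omega|$. By Lemma 1 the mean of this bound is $O(n(8/3b)^{l/4})$. Concentration, as in (i), gives $\ln Q=o(n)$ w.o.p.

Let ${\cal E}$ be the Dirichlet form and $G$ a probability density with respect to $\pi$. Conditioning on the spins of level above $j$ gives $\pi(G^2)\le Q+{\cal T}_j{\cal E}(G)$. Along the evolution, $\frac d{du}\pi(G^2)=-2{\cal E}(G)$. Initially $\pi(G^2)\le1/\pi_{\min}$, and $\ln(1/\pi_{\min})=e^{O(l)}$. Hence $\pi(G^2)\le2Q$ at time $t_*/2$. Reversibility and Cauchy-Schwarz then bound the density by $2Q$ from time $t_*$ on. The same argument applies to $\nu_s$.

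(iii) The test function $\sigma_v$ gives $\lambda\le\Gamma$. For the lower bound we use a variational form of the recrossing correction to transition-state theory [15]. Let ${\cal L}_s$ and ${\cal E}_s$ be the generator and Dirichlet form with $\sigma_v$ held at $s$, and put

$${\cal R}_s=\int_0^\infty\big[\mu(e^{u{\cal L}_s}r_v)-\Gamma_s\big]\,du .$$

Write $G_s$ for the restriction of a function $G$ to $\sigma_v=s$. The spectral theorem gives $(\mu G_s-\nu_sG_s)^2\le({\cal R}_s/\Gamma_s)\,{\cal E}_s(G_s)$. We also have

$${\cal E}(G)=\sum_s\pi_s{\cal E}_s(G_s)+{\cal J}\mu\big((G_+-G_-)^2\big),$$

$${\rm Var}_\pi G=\sum_s\pi_s{\rm Var}_{\nu_s}G_s+\pi_+\pi_-(\nu_+G_+-\nu_-G_-)^2 .$$

Insert $\mu G_\pm$ in the last bracket and apply Cauchy-Schwarz. This yields

$$1/\lambda\le{\cal T}'(v)+(1+{\cal R}_++{\cal R}_-)/\Gamma .\tag{15}$$

The integrand of ${\cal R}_s$ is a stationary autocovariance divided by $\Gamma_s$. It is therefore nonincreasing, and it decays at rate at least $1/{\cal T}'(v)$. It is $O(1)$ at all times and at most $2Q\Gamma_s$ at $t_*$. We claim that it is at most $e^{-cn^{3/4}}$ at $u_0=n^{-1/4}$.

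To prove the claim, start from $\nu_0$ and consider the $n/b$ 1-cells attached to $v$. Each contains $b$ neighbors $x$ and their common other neighbor $x'$. Averaged over the couplings, the quadruples formed by $|N_x|$, $|F_x|$, $y_x$ and $e_x=\sigma_x\sigma_{x'}{\rm sgn}F_x$ are i.i.d. Each $y_x$ is a uniform sign independent of the other three entries.

If at most one clock of these $b+1$ sites rings before $u_0$, the contribution of the cell to the increment of $sH$ is determined by its initial data and that clock. Otherwise we bound it below by $-2\sum|N_x|$. The resulting lower bounds are i.i.d., with mean

$$bu_0\,\mathbb E\big[|N|\{\varphi(2|F|e-2|N|)-\varphi(2|F|e+2|N|)\}\big]-O(u_0^2)\ge cu_0 .$$

They are nonzero with probability $O(u_0)$ and have Gaussian tails. By a Chernoff bound their sum exceeds $cn^{3/4}$, except with probability $O(e^{-cn^{3/4}})$. Markov's inequality gives the same statement for fixed couplings, w.o.p. The field affects at most one cell, whose contribution is $O(l)$.

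By (12) and (i), $\mu\le e^{O(l^2)-|H|}\nu_0$. So the estimate also holds when starting from $\mu$, and the initial $|H|$ exceeds half of this increment only with probability $e^{-cn^{3/4}}$. Since $r_v=O(e^{-2sH})$, the claim follows.

Splitting the integral at $u_0$ and $t_*$, we find ${\cal R}_s\le O(n^{-1/4})+2Q\Gamma_s{\cal T}'(v)$. Then (15) gives ${\cal T}(v)\le e^{o(n)}{\cal T}'(v)+e^{In+o(n)}$. W.o.p. the corresponding inequality holds at all sites of $D_v$ of level above $j$. Iterating it from ${\cal T}_j$ gives the bound on ${\cal T}'(v)$. Consequently $Q\Gamma{\cal T}'(v)\le e^{-cn}$, and (15) gives the bound on $\lambda$. ∎

We return to the quench, with $n=n_k$. An error is *negligible* if it is $O(e^{-ck^2})$, and hence smaller than any power of $n$.

If $i$ has level at most $k$, let $v$ be the site of level $k$ whose domain contains $i$. Let $w$ be the other terminal of $\Omega_{k-1}$, and write $\nu_s(\sigma_i)=as+a'\sigma_w$. For $i=v$ we put $a=1$, $a'=0$. Let $m_\ddagger$ be the $\mu$-average of $\kappa$ for the flip of $v$, so that $m_\ddagger=\mu(\sigma_i)$ when $i\ne v$. Finally set

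$$M=\pi(\sigma_v)=\tanh\Delta,\qquad Y=a^2M^2+aM(m_\ddagger-a'\sigma_w).$$

All these quantities are taken at $h=0$.

**Lemma 4.** *Up to negligible errors, sites of level above $k$ contribute 1 to $C$ and 0 to $\chi$. The other sites contribute the averages of*

$$C_i=a'^2+aa'\sigma_wM\,(2-e^{-\lambda t}-e^{-\lambda t_w})+a^2\big[(1-M^2)e^{-\lambda\tau}+M^2(1-e^{-\lambda t_w}+e^{-\lambda t})\big],\tag{16}$$

$$T\chi_i=1-a^2-a'^2-2aa'\sigma_wM(1-e^{-\lambda t})+a^2(1-M^2)(1-e^{-\lambda\tau})+\big[Y+O(n^{-1/8})\big]\lambda\tau e^{-\lambda t},\tag{17}$$

*over the couplings and over independent uniform $\sigma_w,\sigma_{w'}$. The $O(n^{-1/8})$ term does not depend on the times. The derivatives of $C$ and $\chi$ that appear in the Theorem are obtained by differentiating these expressions, again with negligible errors.*

*Proof.* We first reduce to a small system. Put $t_0=n^2$. The terminals of $\Omega_{2k}$ have at least $b^{2k}$ neighbors, so by Lemma 2 they flip during $[t_0,t]$ with probability $O(t^{-10})$.

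Let ${\cal M}$ be the $h$-derivative of the log-likelihood of the path. It is a martingale that depends only on $i$ and its neighbors, and its variance is $O(\int_{t_w}^t\langle r_i\rangle\,du)$. Let $\sigma^*$ be the process with an extra flip of $i$ at $t_w$. The contributions of site $i$ are

$$\chi=\langle\sigma_i(t){\cal M}\rangle,\qquad\partial_t\chi=-2\langle\sigma_i(t)\,(r_i{\cal M}+\partial_hr_i)(t)\rangle,$$

$$R=\langle\partial_hr_i(t_w)\,(\sigma_i^*-\sigma_i)(t)\rangle,\qquad\partial_{t_w}C=-2\langle(r_i\sigma_i)(t_w)\,\sigma_i^*(t)\rangle .$$

Freezing the terminals at $t_0$ changes their averages by $O(t^{-4})$. If $i$ has level above $2k$, Lemma 2 shows that the averages are themselves $O(t^{-4})$. So we may work in $\Omega_{2k}$ with frozen terminals, and we now allow any $|\beta h|\le1$.

Consider the sites of levels $l=2k,2k-1,\dots,k$ whose domains contain $i$, in this order. The boundary of each domain consists of sites already treated, so the dynamics in it can be coupled to one with a fixed boundary. By Lemma 2, a flip of the site of level $l$ during $[t_0,t_0+2\exp(n_l^{0.6})]$ has negligible probability. The field is constant during one half of this interval, so Lemma 3(ii) applies. From then on the mean flip rate is at most $e^{-In_l+o(n_l)}$.

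For $l>k$ we have $t\le e^{In_l/\sqrt b}$, so the site stays frozen until $t$. The site $v$ stays frozen at least for a time $t_1=e^{1.2In/b}\le t^{0.6}$. Both $t_1\Gamma$ and ${\cal T}'(v)/t_1$ are exponentially small in $n$. So at time $t_0+t_1$ the law in $D_v$ is $\nu_s$, with $s=\sigma_v(t_0)$, up to a negligible error.

Next we show that $\sigma_v,\sigma_w,\sigma_{w'}$ at time $t_0$ are independent and uniform for fixed couplings, up to an error of negligible mean. By Lemma 2 they equal their values at time $k^2$. For each of the three sites, run the dynamics on that site and the interiors of the $(k-2)$-cells attached to it, deleting everything else. These three regions are disjoint, so by spin-flip symmetry they produce independent uniform signs.

The true value differs from this one only if a chain of successive clock rings crosses one of the cells. A cell has at most $b^m$ crossing paths, each with $m=2^{k-2}$ steps, so this has probability at most $(2bk^2)^m/m!$ per cell. There are $O(b^{k+k^2})$ such cells, except for a negligible fraction of the positions of $i$. The total is negligible.

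Now start the dynamics in $D_v$ from $\nu_s$, in a constant field. The density $\nu_s/\pi$ is affine in $\sigma_v$, so $\langle\sigma_v(u)\rangle=M+(s-M)\Psi(u)$, where $\Psi$ is the normalized stationary autocorrelation of $\sigma_v$. Its spectral measure has first moment $\Gamma$. By the min-max principle, all nonzero eigenvalues other than $\lambda$ are at least $1/{\cal T}'(v)$. Hence $|\Psi(u)-e^{-\lambda u}|\le\Gamma{\cal T}'(v)$ for all $u$.

The density stays below $1/\pi_s$, so the mean flip rate of $v$ never exceeds $2\Gamma_s$. Thus $v$ is frozen during the last $t_1$ time units, and the law at time $u$ is a mixture of $\nu_\pm$. Switching on the field, or inserting a factor $\sigma_i(t_w)$, multiplies $\nu_s$ by a bounded function, and the effect relaxes within a time $t_1$ with $v$ frozen. Time shifts of order $t_1$ do not matter, since $\lambda t_1$ is negligible.

Up to errors of negligible mean, $\sigma_v$ is therefore a two-state chain with rate $\lambda(h)$, equilibrium mean $M(h)$ and a uniform initial value. Given $\sigma_v=s$, the spin $\sigma_i$ has mean $m_s(h)=\nu_s(\sigma_i)$. This gives (16), and

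$$\langle\sigma_i(t)\rangle\simeq\sum_s\frac{1+sM_t}2\,m_s(h),\qquad M_t=M(h)+\big[M(0)(1-e^{-\lambda(0)t_w})-M(h)\big]e^{-\lambda(h)\tau}.$$

It remains to justify differentiating these approximations. For complex $h$ with $|\beta h|\le c$, the weights $e^{-\beta{\cal H}}$ and $W_h$ have small arguments and moduli comparable to those at $h=0$. Let ${\cal L}_h$ be the generator in $\Omega_{2k}$. Multiply $(z-{\cal L}_h)G=G'$ by $e^{-\beta{\cal H}}\bar G$ and sum over configurations. For $|\arg z|\le3\pi/4$, the two terms on the left have arguments that differ by less than $\pi-c$. This gives $\|(z-{\cal L}_h)^{-1}\|=O(1/|z|)$ in $L^2$ of the zero-field Gibbs measure. The contour formula for the semigroup then bounds $e^{u{\cal L}_h}$ for $|\arg u|\le\pi/8$.

So $\langle\sigma_i(t)\rangle$ and $\langle\sigma_i(t)\sigma_i(t_w)\rangle$ are analytic in $(\beta h,\ln t_w,\ln\tau)$ on a polydisc of fixed radius. They are bounded there by $e^p$, where $p=O(\sum_{\Omega_{2k}}(1+|J|))$, and by 1 at real points. By the two-constants theorem, applied to one variable at a time, they are $O(1)$ within distance $c/p$ of the center. Their derivatives up to third order are thus $O(p^3)$.

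Each moment of $p$ is $e^{O(k)}$, so the couplings excluded in Lemma 3 contribute negligibly. The derivatives we need can be replaced by finite differences of step $e^{-c'k^2}$. For small $c'$, all errors remain negligible.

In these finite differences we use $T\partial_hM=a(1-M^2)$, $T\partial_hm_s=1-m_s^2$ and $T\partial_h\ln\Gamma_s=m_\ddagger-m_s$. Since $\Gamma_s/\Gamma=\pi_{-s}$, the last relation gives

$$T\partial_h\ln\Gamma=m_\ddagger+aM-a'\sigma_w .$$

To pass from $\Gamma$ to $\lambda$, note that $\ln\lambda(h)$ is the minimum over $G$ of $\ln[{\cal E}(G)/{\rm Var}_\pi G]$. These functions of $h$, like $\ln\Gamma$, have uniformly bounded second derivatives. So $\ln(\lambda/\Gamma)$ is semiconcave. It is $O(n^{-1/4})$ on $|\beta h|\le1$, so its Lipschitz constant near 0 is $O(n^{-1/8})$. Substitution gives (17). ∎

To average (16) and (17) we need the law of $\Lambda=-\ln\Gamma$ on the scale of unity, jointly with the prefactors. Let ${\cal G}_j$ be generated by the effective couplings of the $j$-cells attached to $v$ and by all bonds outside these cells. This family decreases with $j$, and we put ${\cal G}={\cal G}_{\lfloor k/2\rfloor}$.

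**Lemma 5.** *There is $\varsigma>0$ with the following property. Fix the boundary spins and a continuous $\psi(y)=O(e^{-|y|})$. Uniformly in $u>0$ and in ${\cal G}$-measurable $Z$ with $|Z|\le1$,*

$$\mathbb E\big[Z\,\psi(\Lambda-\ln u)\big]=\rho(u)\,\mathbb EZ\int\psi+o(n^{-1/2}).\tag{18}$$

*Proof.* We first show that $(\Lambda-In)/\sqrt n$ is asymptotically Gaussian and independent of ${\cal G}$. By (12) and (13), $\Lambda=V-\ln(2\cosh\Delta)-\ln P$. By (14) and Lemma 3(i), only $V$ matters.

Fix $j$. For a $j$-cell $\Omega$ attached to $v$, let $V_\Omega$ be the part of the sum (13) that lies inside $\Omega$. The rest of $V$ has variance $O(n(2/3)^j)$. Given ${\cal G}_j$, the $V_\Omega$ are independent, with laws that depend only on $K_\Omega$. By the central limit theorem, $n^{-1/2}\sum(V_\Omega-\mathbb E[V_\Omega|K_\Omega])$ is asymptotically Gaussian and independent of ${\cal G}_j$. It remains to show that ${\rm Var}\,\mathbb E[V_\Omega|K_\Omega]=o(b^j)$ as $j\to\infty$.

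Take $m=\lfloor j/2\rfloor$. Up to a remainder of variance $O(b^j(2/3)^m)$, $V_\Omega$ is the sum of the corresponding variables of the $b^{j-m}$ $m$-cells of $\Omega$ attached to $v$. Define these variables for all $(2b)^{j-m}$ $m$-cells of $\Omega$, oriented away from $v$. The coupling $K_\Omega$ is invariant under permuting branches and exchanging sisters, and these operations act transitively on the $m$-cells. So all the variables have the same conditional mean given $K_\Omega$.

The conditional mean of our sum is therefore $2^{m-j}$ times that of the sum over all $m$-cells. Its variance is at most $4^{m-j}(2b)^{j-m}O(b^m)=o(b^j)$. Letting $k\to\infty$ and then $j\to\infty$ proves the Gaussian limit, with $\varsigma^2=\lim_j b^{-j}{\rm Var}\,V_\Omega$.

We obtain the local statement by integrating by parts along a flow that changes the barrier but none of the effective couplings of order $j\ge1$. On the quadrant $N,F>0$, the pair $(f,\delta)$ is a smooth coordinate system, because $\cosh N=e^\delta\cosh f$. Choose a smooth bump $\zeta\ge0$ with compact support in this quadrant. Extend the vector field $\zeta\,\partial/\partial\delta$ to the other quadrants by reflection, and call its components $(\xi^N,\xi^F)$. Let ${\cal D}$ be the sum of these fields over the pairs $(N_x,F_x)$.

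The flow of ${\cal D}$ preserves every $f(N_x,F_x)$, and hence $Z$ and $\Delta$. W.o.p., ${\cal D}V=\sum_x\zeta_x=\bar\zeta n+O(k\sqrt n)$, where $\bar\zeta=\mathbb E\zeta>0$. Furthermore,

$${\cal D}\ln P=\mu\Big(\sum_x\xi_x^F(\sigma_x\sigma_{x'}-\tanh F_x)\Big)+\mu\Big(\frac{\omega'}\omega(H)\sum_x\xi_x^N\sigma_x\Big),$$

where $|\omega'/\omega|\le1$. Under $\nu_0$ the first sum has independent, bounded, centered terms. So does the second, once we average over the signs of the $N_x$, on which $\nu_0$ does not depend. By Hoeffding's inequality, w.o.p. both sums are below $k^2\sqrt n$ outside a set of $\nu_0$-measure $e^{-ck^4}$. Since $\mu\le e^{O(k^2)}\nu_0$, we get ${\cal D}\Lambda=\bar\zeta n+O(k^2\sqrt n)$ w.o.p. In all cases ${\cal D}\Lambda=O(n)$.

Integration by parts gives $\mathbb E[{\cal D}\Phi]=\mathbb E[\Phi B]$, where $B$ is a sum of $n$ i.i.d. bounded centered variables. Let $\hat\psi$ be the primitive of $\psi$ that vanishes at $-\infty$, and take $\Phi=Z\hat\psi(\Lambda-\ln u)$. Omitting the argument $\Lambda-\ln u$, we have

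$$\bar\zeta n\,\mathbb E[Z\psi]=\mathbb E[ZB\hat\psi]+O(k^2\sqrt n)\,\mathbb E|\psi|+\text{negligible}.\tag{19}$$

Taking $Z=1$ and $\psi\ge0$ shows that $\Lambda$ falls in any interval of length $y\ge1$ with probability $O(y/\sqrt n)$. In particular $\varsigma>0$.

Now replace $\hat\psi$ in (19) by the step $(\int\psi)\,1_{\Lambda>\ln u}$ and apply Cauchy-Schwarz. For a fixed $\psi$, the resulting error in $\mathbb E[Z\psi]$ is $O(n^{-3/4})$. For a smooth probability density spread over a width $\epsilon\sqrt n$, it is $O(\sqrt{\epsilon/n})$. So the left side of (18) equals $\int\psi$ times the average against the spread density, up to $O(\sqrt{\epsilon/n})+o(n^{-1/2})$. The Gaussian limit evaluates this average. Letting $k\to\infty$ and then $\epsilon\to0$ proves (18). ∎

The last ingredient is the amplitude. With $m_0=\nu_0(\sigma_i)$, define

$$X_k=1+\frac2q\,\mathbb E[aMm_0].\tag{20}$$

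We may assume that $i$ has level at most $k/2$ and that $\Omega_{\lfloor3k/4\rfloor}$ is not attached to $v$. The other positions have probability $o(1)$. By Lemma 5 they contribute $o(n^{-1/2})$ to the derivatives, because the law of $\Lambda$ does not depend on the position of $i$ in $D_v$.

Let $\Omega_e$ be the largest cell of the chain that is not attached to $v$. For $e\le l\le k-2$, the branch of $\Omega_{l+1}$ that contains $i$ has a midpoint $w_l$. It is joined to $v$ by a coupling $N_l$ and to $w_{l+1}$ by a coupling $F_l$, where $w_{k-1}=w$. The terminals of $\Omega_e$ are $w_e$ and $w_{e+1}$. The variables $a,a',M,m_0$ and $F_l$ are all ${\cal G}$-measurable.

Under $\nu_0$, the products $\sigma_{w_l}\sigma_{w_{l+1}}$ are independent, with means $\tanh F_l$. By (2), the ${\cal G}$-measurable event that all $|F_l|\ge k^3$ has probability $1-o(1)$. On this event the spins $\sigma_{w_l}$ take prescribed values, except with $\nu_0$-probability $O(ke^{-2k^3})$. The same is true w.o.p. under $\mu\le e^{O(k^2)}\nu_0$. Given its terminals, the interior of $\Omega_e$ has the same law under $\mu$ and $\nu_0$. Hence $m_\ddagger=m_0+o(1)$ on this event, and Lemma 5 lets us replace $m_\ddagger$ by $m_0$ in $Y$.

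The site $v$ is equally likely to be either terminal of $\Omega_{k-1}$, so Lemma 1 gives $\mathbb Ea^2\to q/2$ and $\mathbb E|aa'|\to0$. By (2), $\mathbb E(1-M^2)\to0$. Thus $\mathbb EY=(q/2)X_k+o(1)$.

For the upper bound on $X_k$, note that $|m_0|\le A_e$, that $\mathbb E(A_e-A_{k-1})\to0$, and that $|a|A_{k-1}=a^2+|aa'|$. So $\mathbb E[aMm_0]\le q/2+o(1)$.

For the lower bound, let $\Pi_l=\prod_{j=l}^{k-2}\tanh F_j$, and let $\alpha_l$ be the coefficient of $\sigma_v$ in the mean of $\sigma_{w_l}$. Then $\alpha_{k-1}=0$ and $\alpha_l=p_l+p_l'\alpha_{l+1}$, where $p_l,p_l'$ are given by (11) with arguments $N_l,F_l$. Let $a_e,a_e'$ be the coefficients of $\sigma_{w_e},\sigma_{w_{e+1}}$ in $\Omega_e$. Up to $O(|a_ea_e'|)$, whose mean vanishes,

$$am_0\sigma_w=a_e^2\,\alpha_e\Pi_e+a_e'^2\,\alpha_{e+1}\Pi_{e+1}.$$

Expand the $\alpha$'s. Since $p_l$ has the sign of $N_l$ and $p_l'$ that of $F_l$, each term is a product of ${\rm sgn}f(N_j,F_j)\,\Pi_{j+1}$ and a nonnegative function of the couplings in the branch with midpoint $w_j$.

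Put $N_{k-1}=K$ and $G_l(N)=\mathbb E[\Pi_lM\sigma_w\,|\,N_l=N]$. The function $G_{k-1}(N)=\mathbb E\tanh(N+K')$ is odd and nondecreasing. We have $N_{l+1}=f(N_l,F_l)+N^*$, where the contribution $N^*$ of the other branches is independent and symmetric. Hence

$$G_l(N)=\mathbb E\big[\tanh F_l\;G_{l+1}(f(N,F_l)+N^*)\big]$$

is odd and nondecreasing too. So $\mathbb E\,G_{j+1}(f+N^*)$ has the sign of $f$, and every term of the expansion contributes a nonnegative amount to $\mathbb E[aMm_0]$. Therefore $\liminf X_k\ge1$.

We can now read off the Theorem. By Lemmas 3(iii) and 5, for bounded ${\cal G}$-measurable $Z$ and $m=1,2$,

$$\mathbb E\big[Z\,(\lambda u)^me^{-\lambda u}\big]=\rho(u)\,\mathbb EZ+o(n^{-1/2}).\tag{21}$$

In particular, the terms with a factor $aa'$ or $1-M^2$ contribute $o(n^{-1/2})$ to the derivatives, and so does the $O(n^{-1/8})$ term in (17).

We begin with the autocorrelation. For bounded $\tau/t_w$, Eq. (16) gives $C\to q$. The surviving term of $t_w\partial_{t_w}C_i$ is $a^2M^2\lambda t_we^{-\lambda t_w}$, and (21) gives the first formula in (7).

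For the susceptibility, Eq. (17) gives $T\chi\to1-q$. The surviving term of the viscosity is

$$Y\Big[\frac\tau t\,\lambda t-\frac{\tau^2}{t^2}(\lambda t)^2\Big]e^{-\lambda t}.$$

Its average is $\rho(t)\,\mathbb EY\,(\tau/t-\tau^2/t^2)+o(n^{-1/2})$, which is (6).

Finally, the surviving term of $t\,TR$ is $Y\lambda te^{-\lambda t}$. This gives the second formula in (7), and the quotient of the two gives (10). ∎

In conclusion, the remanent magnetization of the MKA does age, and its viscosity does have a maximum at the waiting time. Both effects come from highly connected sites that the quench left in the wrong orientation and whose lifetime is comparable to $t$. Their weight is of order $(\ln t)^{-1/2}$ inside the windows and smaller outside. Since $C$ and $\chi$ both move by this small amount, the ratio (10) is of order one although $T\chi$ tends to the flat value $1-q$ observed in [5]. The result is asymptotic, and we do not estimate the times at which the maximum becomes visible in a simulation.

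A viscosity maximum is thus compatible with the model usually taken to represent droplet theory, and its presence alone cannot rule that theory out. The more informative test is whether its height vanishes as $t_w$ grows. We have not proved that $X_k$ converges, and our argument uses the high connectivities of the hierarchical lattice, so it does not extend to the cubic one. There we would expect the discrete windows to be replaced by a continuous distribution of barriers, and it remains open whether the shape (9) survives.

**References**

[1] L. Lundgren, P. Svedlindh, P. Nordblad and O. Beckman, Phys. Rev. Lett. **51**, 911 (1983).

[2] D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 373 and 386 (1988).

[3] S. F. Edwards and P. W. Anderson, J. Phys. F **5**, 965 (1975).

[4] B. W. Southern and A. P. Young, J. Phys. C **10**, 2179 (1977).

[5] F. Ricci-Tersenghi and F. Ritort, J. Phys. A **33**, 3727 (2000); cond-mat/9910390.

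[6] F. Scheffler, H. Yoshino and P. Maass, cond-mat/0303116.

[7] M. Sasaki and O. C. Martin, cond-mat/0303406.

[8] B. Drossel and M. A. Moore, cond-mat/0403269.

[9] H. Yoshino, K. Hukushima and H. Takayama, cond-mat/0203267.

[10] D. S. Fisher, P. Le Doussal and C. Monthus, cond-mat/0012290.

[11] A. Amir, Y. Oreg and Y. Imry, arXiv:1112.3371.

[12] P. Collet and J.-P. Eckmann, Commun. Math. Phys. **93**, 379 (1984).

[13] Y. R. Pei, *Positive-temperature spin-glass order on the three-dimensional Migdal-Kadanoff lattice*, arXiv:2609.38220.

[14] W. A. M. Morgado, S. Coutinho and E. M. F. Curado, J. Stat. Phys. **61**, 913 (1990).

[15] D. Chandler, J. Chem. Phys. **68**, 2959 (1978).
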